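# Game-driven random walks: Survival time under optimal play

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Random Walk Game of Krivonosov, Tikhomirov and Denisov, two players simultaneously choose the sign and the axis of each step of a point on an $n\times n$ lattice. One player delays absorption at the boundary and the other hastens it. These authors conjectured the optimal mean absorption times against a coin-flipping bot and left the two-player value undetermined. We prove that for every $n=2m+1$ this value lies between $(7m^2-3m)/4$ and $2m^2$, and we give explicit strategies that guarantee both bounds. On the experimental $17\times17$ field the interval is $[106,128]$. We then show that the value is asymptotic to $\kappa n^2$, where $\kappa\in[7/16,1/2)$ is determined by the unique solution of a degenerate elliptic equation. We also find the exact leading asymptotics of the survival time next to the boundary and describe the optimal strategies.

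> A player who faces a fair coin solves a control problem for a Markov chain. A player who faces an intelligent opponent must also remain unpredictable, and the survival time then obeys a nonlinear equation. For the Random Walk Game, this equation has an exact solution built from harmonic numbers. That solution does not satisfy the boundary conditions, but after a correction it determines the optimal survival time on large fields to within a factor of $8/7$.

## I. Introduction

Walks steered by two opponents go back to games of survival [3] and to the game-type random walks of Romanovsky [4], who studied determinateness and Bellman equations. Krivonosov, Tikhomirov and Denisov [1] turned one such walk into an experiment. For play against a bot (PvE), they proposed the optimal mean times $(n-2)^2$ and $((n-1)/2)^2$, with optimality checked on small fields. For two players (PvP), they measured a mean of $120.60$ turns at $n=17$ but gave no optimal value. The PvE formulas confine that value to an interval whose endpoints differ asymptotically by a factor of four.

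The study was continued in Ref. [2], of which we could consult only the abstract. We know of no sharper general bounds and no asymptotic law for the two-player value. These are the subject of this paper. The short proof of the PvE formulas is included for completeness, with no claim of priority.

Continuum limits are known for other games. Examples are the pusher–chooser game of Spencer [5], as developed by Kohn and Serfaty [6], and tug-of-war [7]. In those games the players move in turn, whereas here they move simultaneously. Our existence argument follows Shapley [8], and the passage to the limit follows Barles and Souganidis [9].

## II. Game

Let $n=2m+1$ with $m\ge1$. The field consists of the integer sites $(x,y)$ with $|x|,|y|\le m$. Sites with $\max(|x|,|y|)=m$ are absorbing and the others are internal.

On each turn, player A chooses a sign: $+$ for up or right, and $-$ for down or left. At the same time, player B chooses the horizontal or the vertical axis. The point then makes the resulting unit step.

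Player A maximizes the mean of the absorption time $\tau$, and B minimizes it. Strategies may be randomized and may depend on the whole history. We write $t_n^{PvP}$ for the value of the game started at $(0,0)$. As in Ref. [1], the line $x=y$ is called the side diagonal.

## III. Theoretical Analysis

### A. Value and barriers

For a function $f$ on the field, define

$$
\mathcal Tf(x,y)=\operatorname{val}\begin{pmatrix}f(x+1,y)&f(x,y+1)\\ f(x-1,y)&f(x,y-1)\end{pmatrix},
$$

where A chooses the row and B the column. The operator $\mathcal T$ is monotone, continuous and positively homogeneous, and it commutes with adding constants.

Let $D$ be a set of internal sites. Call $f$ a *lower barrier* on $D$ if $f\le1+\mathcal Tf$ there, and an *upper barrier* if $f\ge1+\mathcal Tf$ there. Let $\partial D$ denote the sites outside $D$ that are adjacent to $D$.

**Lemma 1.**

(a) If $f$ is a lower barrier and $g$ an upper barrier on $D$, and $f\le g$ on $\partial D$, then $f\le g$ on $D$.

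(b) Exactly one function $V$ vanishes at the absorbing sites and satisfies
$$V=1+\mathcal TV\tag{1}$$
at the internal sites. It is the value of the game. Solving the matrix game $\mathcal TV$ at each site gives optimal stationary strategies.

*Proof.* Let $z_k$ be the position after $k$ turns and $\sigma$ the exit time from $D$. If A plays optimally in the matrix game $\mathcal Tf$ at each turn, then $f(z_k)+k$, stopped at $\sigma$, is a submartingale against every strategy of B. Likewise, B can make the stopped process $g(z_k)+k$ a supermartingale, which forces $\mathbb E\sigma\le2\max|g|$. When both players do this, optional stopping gives

$$f(z_0)\le\mathbb E[\sigma+f(z_\sigma)]\le\mathbb E[\sigma+g(z_\sigma)]\le g(z_0).$$

This proves (a), and with it the uniqueness in (b).

The nonnegative function $4m^2-(x-y)^2$ is an upper barrier, as one sees by letting B flip a fair coin. Hence the iterates of $f\mapsto1+\mathcal Tf$, started from zero and kept zero on the boundary, increase to a finite solution of (1). With $f=g=V$, the strategies above guarantee $\mathbb E\tau\ge V(z_0)$ and $\mathbb E\tau\le V(z_0)$, respectively. The first inequality is trivial when $\mathbb E\tau=\infty$. ∎

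The same argument turns any barrier with the appropriate boundary sign into a strategy that guarantees the corresponding bound. By uniqueness,
$$V(x,y)=V(y,x)=V(-x,-y).$$

### B. PvE strategy analysis

Suppose A flips a fair coin. Then $x^2+y^2-k$ is a martingale, so from the center $\mathbb E\tau=\mathbb E(x_\tau^2+y_\tau^2)\ge m^2$. Equality holds if B always chooses the same axis. From a general starting site, the same martingale gives

$$V(x,y)\ge m^2-x^2-y^2.\tag{2}$$

Suppose instead that B flips a fair coin. Then $x-y$ is a simple random walk whatever A does, so $\mathbb E\tau=\mathbb E(x_\tau-y_\tau)^2\le(2m-1)^2$. Let A choose a sign that cannot cause absorption whenever such a sign exists. Absorption is then possible only from $\pm(m-1,1-m)$, and it occurs with $|x-y|=2m-1$. So equality holds.

This proves both PvE formulas of Ref. [1] for all odd $n\ge3$.

### C. Harmonic-number functions

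By symmetry we can work in the half field $x\ge y$, with coordinates

$$p=m-x,\qquad q=m+y,\qquad p+q\le2m.$$

Absorption occurs at $p=0$ or $q=0$. The side diagonal is $p+q=2m$, and $V$ is symmetric in $p$ and $q$. Functions defined on the half field are extended by the reflection $x\leftrightarrow y$.

Denote the increments of $f$ by

$$
\begin{aligned}
a_-&=f(p,q)-f(p-1,q),& a_+&=f(p+1,q)-f(p,q),\\
b_-&=f(p,q)-f(p,q-1),& b_+&=f(p,q+1)-f(p,q).
\end{aligned}
$$

For any constant $\theta$, off the side diagonal we have

$$
\theta+\mathcal Tf-f=\operatorname{val}\begin{pmatrix}\theta-a_-&\theta+b_+\\ \theta+a_+&\theta-b_-\end{pmatrix}.\tag{3}
$$

On the side diagonal the two columns of $\mathcal Tf$ coincide, so

$$\theta+\mathcal Tf-f=\theta-\min(a_-,b_-).\tag{4}$$

Let $H_k=\sum_{i=1}^k1/i$ with $H_0=0$, and put

$$\Lambda=2(2H_m-H_p-H_q),\qquad \ell=\log\frac{m^2}{pq}.$$

If $\eta=\Lambda-\text{const}$, direct subtraction shows that the function $pq(\eta+2)$ has increments

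$$a_+=q\eta,\quad a_-=q\eta+\frac{2q}p,\quad b_+=p\eta,\quad b_-=p\eta+\frac{2p}q.\tag{5}$$

We need three estimates on $\Lambda$:

- Since $H_k$ is increasing and concave, $\Lambda\ge0$ on the half field.
- Off the side diagonal, $\Lambda\ge2/m$. Indeed, for $p\le q$ we have $p+1\le m$ and $\Lambda(p,q)=\Lambda(p+1,q)+2/(p+1)$.
- For $1\le p\le m\le q$,
$$\Lambda\le2\ell+\frac1m-\frac1q.\tag{6}$$
This follows from $H_m-H_p\le\log(m/p)$ and the trapezoid bound $H_q-H_m\ge\log(q/m)-\frac12(1/m-1/q)$.

### D. Continuum problem

Let $Q=(-1,1)^2$. For a vector $\zeta$ and a symmetric $2\times2$ matrix $X$, define

$$
L(\zeta,X)=\inf\Big\{\tfrac12\big(hX_{11}+(1-h)X_{22}\big):\ 0\le h\le1,\ \ h\zeta_1+(1-h)\zeta_2=0\Big\},
$$

with $\inf\emptyset=+\infty$. Here $h$ is the probability of the horizontal axis, and the constraint says that B cancels the first-order gain of A. We consider

$$L(\nabla U,D^2U)+1=0\ \text{ in }Q,\qquad U=0\ \text{ on }\partial Q.\tag{7}$$

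On the set $\zeta_1\zeta_2<0$ the operator $L$ is smooth, and the equation reads

$$|U_y|\,(U_{xx}+2)+|U_x|\,(U_{yy}+2)=0.$$

We use viscosity solutions [10], with $C^2$ test functions $\varphi$.

- An upper semicontinuous $u$ is a *subsolution* if $L(\nabla\varphi,D^2\varphi)+1\ge0$ at every local maximum of $u-\varphi$ in $Q$ at which $\varphi_x\varphi_y<0$.
- A lower semicontinuous $v$ is a *supersolution* if $L(\nabla\varphi,D^2\varphi)+1\le0$ at every local minimum of $v-\varphi$ in $Q$.

These are the usual definitions. The operator $L$ is lower semicontinuous, and its upper envelope is $+\infty$ wherever $\zeta_1\zeta_2\ge0$.

**Lemma 2.** Let $u$ be a subsolution and $v$ a supersolution, both bounded and semicontinuous on $\bar Q$. If $u\le0\le v$ on $\partial Q$, then $u\le v$.

*Proof.* We use a quartic penalty, as is done for curvature flow [11], but separately in each coordinate.

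Suppose that $\max(\lambda u-v)>0$ for some $\lambda\in(0,1)$. For large $k$, the function

$$\lambda u(x,y)-v(x',y')-k\big[(x-x')^4+(y-y')^4\big]$$

has its maximum at a pair of interior points. Freezing $(x,y)$ gives a test function $\varphi$ touching $v$ from below. Its gradient is $\zeta=4k\big((x-x')^3,(y-y')^3\big)$.

If a component of $\zeta$ vanishes, so does the corresponding pure second derivative of $\varphi$. In that case $L(\zeta,D^2\varphi)=0$, contradicting the supersolution inequality. That inequality also excludes $\zeta_1\zeta_2>0$. Hence $\zeta_1\zeta_2<0$, and $L$ is continuous near this gradient.

The theorem of sums [10, Theorem 3.2] gives matrices $X\le Y$ such that $(\zeta,X)$ is a limiting superjet of $\lambda u$ and $(\zeta,Y)$ is a limiting subjet of $v$. Therefore

$$-\lambda\le L(\zeta,X)\le L(\zeta,Y)\le-1,$$

which is impossible. So $\lambda u\le v$, and we let $\lambda\uparrow1$. ∎

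## IV. Results

### A. Mean absorption time

**Theorem 1.** For every $n=2m+1\ge3$,

$$\boxed{\ \frac{7m^2-3m}{4}\ \le\ t_n^{PvP}\ \le\ 2m^2.\ }$$

Player B guarantees the upper bound by choosing the horizontal axis with probability $p/(p+q)$ when $x\ge y$, and by the mirror rule when $x<y$.

Table I compares these bounds with the other modes.

| Mode | Optimal mean time | At $n=17$ | Experiment [1] |
|---|---|---|---|
| Player B against the bot | $m^2$ | 64 | 71.12 |
| Two players | between $(7m^2-3m)/4$ and $2m^2$ | 106 to 128 | 120.60 |
| Player A against the bot | $(2m-1)^2$ | 225 | 145.45 |

*Table I. Mean absorption times from the center.*

**Proof of the upper bound.** Take $\eta=\Lambda-2/m$ and

$$G=p+q+pq(\eta+2).\tag{8}$$

Then $G\ge0$ on the boundary and $G(m,m)=2m^2$. By (5), the matrix (3) for $f=G$ and $\theta=1$ is

$$
\begin{pmatrix}-\frac qp(p\eta+2)&p\eta+2\\[2pt] q\eta+2&-\frac pq(q\eta+2)\end{pmatrix}.
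$$

The column weights $p/(p+q)$ and $q/(p+q)$ make both rows zero.

On the side diagonal, write $p=m-j$ and $q=m+j$, with $j\ge0$ by symmetry. Then

$$\Lambda=2\sum_{i=1}^j\Big(\frac1{m-i+1}-\frac1{m+i}\Big)\ge\frac2m-\frac2q.$$

Thus $\eta\ge-2/q\ge-2/p$, which gives $a_-,b_-\ge1$. By (4), $G$ is an upper barrier there too. Hence $V\le G$. ∎

**Proof of the lower bound.** Now take $\theta=8/7$ and $\eta=\Lambda-6/(7m)$. Define

$$\omega_j=\frac{2j}7+\frac{3j(j-1)}{5m}\quad(j\ge0),\qquad\omega_j=0\quad(j<0),$$

$$w(q)=\sum_{j\le q-m}\omega_j,\qquad f=pq(\eta+2)-w(p)-w(q).$$

We have $f\le0$ on the boundary and $f(m,m)/\theta=(7m^2-3m)/4$. It remains to show that $\theta+\mathcal Tf-f\ge0$, for then $f/\theta$ is a lower barrier.

By symmetry assume $p\le q$. Put

$$j=q-m,\qquad \rho=q/p,\qquad \delta=\omega_{j+1}-\omega_j.$$

The increments of $f$ are those in (5), with $\omega_j$ subtracted from $b_-$ and $\omega_{j+1}$ subtracted from $b_+$. If $j<0$, then $\omega_j=\delta=0$. If $j\ge0$, put $\xi=j/m$ and $\Omega=\xi(10+21\xi)/35$. Then, using (6) for the last relation,

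$$\omega_j=m\Omega-\frac{3\xi}5,\qquad\delta=\frac27+\frac{6\xi}5,\qquad\eta\le2\ell+\frac1{7m}-\frac1q\le2\ell.\tag{9}$$

We will also use $\log(1/Z)\le(1-Z)/\sqrt Z$ for $0<Z\le1$.

*Step 1: the side diagonal.* Here $p=m(1-\xi)$, $p/q\le1-\xi$, and $\ell\le\xi^2/\sqrt{1-\xi^2}$. The identity

$$(1+\xi)(10+21\xi)^2-4900\,\xi^2(1-\xi)=(7\xi-3)^2(109\xi+11)+\xi+1$$

has a positive right side, and so $2p\ell\le m\Omega$. By (9),

$$b_-\le2p\ell+\frac p{7m}+\frac pq-m\Omega+\frac{3\xi}5\le\frac87.$$

By (4), this is the required inequality.

*Step 2: off the side diagonal, with $\rho\le\theta$.* Let A flip a fair coin. The column sums in (3) are $2\theta-2\rho\ge0$ and $2\theta-2/\rho-\delta$. The second is clearly positive if $j<0$. If $j\ge0$, it equals $2(1-p/q)-6\xi/5$. This is nonnegative because $1-p/q\ge2j/(2m)=\xi$.

*Step 3: off the side diagonal, with $\rho>\theta$.* Here $\eta>0$ and $a_->\theta$. Let A choose $+$ with probability $(a_++\theta)/(a_++a_-)$. The first column of (3) then has mean zero. The mean of the second column has the sign of

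$$
\begin{aligned}
E&=(a_++\theta)(b_++\theta)-(a_--\theta)(b_--\theta)\\
&=\frac27\eta(p+q)+\frac47+\frac{16}7\frac{(\rho-1)^2}\rho+2\omega_j(\rho-\theta)-\delta(q\eta+\theta).
\end{aligned}
$$

If $j<0$, then $E>0$. If $j\ge0$, put $r=p/q$ and use (9) to write $E=E_1+E_2$, where

$$E_1=\frac{12}{49}+\frac{16}7\frac{(\rho-1)^2}\rho-\frac65\xi\rho,\qquad E_2=2m\Omega(\rho-\theta)-\frac{q\eta}{35}(42\xi-10r).$$

Let $d=(q-p)/(q+p)$, so that $\xi\le d<1$ and $\rho=(1+d)/(1-d)$. Using $(1+d)^2\le1+3d$, we get

$$(1-d^2)E_1\ge\frac{12}{49}(1-d^2)+\frac{64}7d^2-\frac65d(1+3d)\ge5d^2-\frac65d+\frac{12}{49}>0.$$

If $42\xi\le10r$, then $E_2\ge0$. Otherwise put $Z=pq/m^2=r(1+\xi)^2\le1$. Since $\eta\le2\ell\le2(1-Z)/\sqrt Z$, we have $E_2\ge0$ provided that

$$\sqrt r\,(42\xi-10r)\,\frac{1-Z}{1-\theta r}\le\xi(10+21\xi).\tag{10}$$

*Step 4: proof of (10).* We have $0<r<21\xi/5$ and $\theta r<1$. Put $\nu=(1+\xi)^2-\theta$.

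Suppose $\nu\le0$. Then $\xi\le1/14$ and $r<0.3$, so the fraction in (10) is at most $(1-r)/(1-\theta r)\le1.1$. Also

$$\sqrt r\,(42\xi-10r)\le28\xi\sqrt{7\xi/5}\le8.9\,\xi.$$

The left side of (10) is therefore less than $10\xi$.

Suppose $\nu>0$. The fraction equals $1-\nu r/(1-\theta r)$ and so lies in $[0,1-\nu r]$. Put $M=\nu+5/(21\xi)$. The arithmetic–geometric mean inequality bounds the left side of (10) by

$$42\xi\sqrt r\,(1-Mr/2)^2\le42\xi\sqrt{\frac{512}{3125M}},$$

where we maximized over $0\le r\le2/M$. Since $42^2\cdot512/3125<290$, it suffices to show $M(10+21\xi)^2\ge290$.

With $s=21\xi$ we have $M\ge5/s+2s/21-1/7$, and hence

$$M(10+s)^2\ge\frac{500}s+\frac{600}7+\frac{35}3s+\frac{37}{21}s^2+\frac2{21}s^3.$$

Now use $1/s\ge(8-s)/16$ and $s^3\ge8s^2-16s$. The right side is then at least $335-21.2s+2.5s^2$, whose minimum exceeds $290$. ∎

### B. Large fields

**Theorem 2.** Problem (7) has a unique continuous viscosity solution $U$, and

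$$\max_{(x,y)}\big|m^{-2}V(x,y)-U(x/m,y/m)\big|\to0\qquad(m\to\infty).$$

Consequently

$$\boxed{\ \lim_{n\to\infty}\frac{t_n^{PvP}}{n^2}=\kappa=\frac{U(0,0)}4,\qquad\frac7{16}\le\kappa<\frac12.\ }$$

**Proof of convergence.** In this subsection $(x,y)$ denotes a point of $\bar Q$. Put

$$F(Z)=2Z(1-\log Z),\qquad Z_1=(1-x)(1+y),\qquad Z_2=(1+x)(1-y),$$

and $\Phi=F(\min(Z_1,Z_2))$. The function $\Phi$ is continuous and vanishes on $\partial Q$.

Since $|H_m-H_k-\log(m/k)|\le1/\min(k,m)$ for $k\ge1$, Eq. (8) gives $G/m^2=\Phi+O(1/m)$ uniformly after rescaling. Let $\bar u$ and $\underline u$ be the upper and lower limits of $V/m^2$, taken as $m\to\infty$ along all convergent sequences of rescaled sites. They are upper and lower semicontinuous, respectively, and

$$0\le\underline u\le\bar u\le\Phi.$$

Let $\varepsilon=1/m$, and let $\mathcal T_\varepsilon$ denote $\mathcal T$ with step $\varepsilon$. For $\varphi\in C^2$, the minimax theorem and Taylor's formula give, locally uniformly,

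$$
\mathcal T_\varepsilon\varphi-\varphi=\min_{0\le h\le1}\Big\{\varepsilon\big|h\varphi_x+(1-h)\varphi_y\big|+\frac{\varepsilon^2}2\big(h\varphi_{xx}+(1-h)\varphi_{yy}\big)\Big\}+o(\varepsilon^2).\tag{11}
$$

Suppose $\bar u-\varphi$ has a local maximum at $z\in Q$, with $\varphi_x\varphi_y<0$ there. We may assume the maximum is strict. Along a subsequence, $V/m^2-\varphi$ has local lattice maxima at sites $z_m\to z$. By (1) and monotonicity, $\varepsilon^2+\mathcal T_\varepsilon\varphi-\varphi\ge0$ at $z_m$. In (11), choose the $h$ that cancels the first-order term at $z_m$. Dividing by $\varepsilon^2$ gives $L+1\ge0$ in the limit. Thus $\bar u$ is a subsolution.

At a strict local minimum of $\underline u-\varphi$, the same argument gives $\varepsilon^2+\mathcal T_\varepsilon\varphi-\varphi\le0$ at sites $z_m\to z$. The minimizers $h_m$ in (11) then satisfy

$$h_m\varphi_x+(1-h_m)\varphi_y=O(\varepsilon),\qquad\tfrac12\big(h_m\varphi_{xx}+(1-h_m)\varphi_{yy}\big)\le-1+o(1).$$

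Any limit point of $h_m$ shows that $L+1\le0$. Thus $\underline u$ is a supersolution.

Lemma 2 gives $\bar u\le\underline u$. The two limits therefore coincide with a continuous solution $U$, and the convergence is uniform. Lemma 2 also gives uniqueness, and Theorem 1 gives $7/16\le\kappa\le1/2$. ∎

**Proof that $\kappa<1/2$.** We first show that $U<\Phi$ at every point of $Q$ other than the center.

*Points of the side diagonal.* Suppose $U=\Phi$ at $z=(c,c)$ with $0<|c|<1$. Near $z$ we have $\Phi=\min(F(Z_1),F(Z_2))$ and $F'>0$. Hence $|F(Z_1)-F(Z_2)|$ is at least a positive multiple of $|x-y|$. For any $\alpha\in(0,1)$ and $K>0$, the function

$$\varphi=(1-\alpha)F(Z_1)+\alpha F(Z_2)-K(x-y)^2$$

therefore touches $U$ from above at $z$. For small $\alpha$ we have $\varphi_x\varphi_y<0$ at $z$. For large $K$ we have $L+1<0$, which contradicts the subsolution property.

*Points of the open triangle $\Delta=Q\cap\{x>y\}$.* Here $\Phi$ is smooth, and

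$$\Phi_x=-(1+y)F'<0,\quad\Phi_y=(1-x)F'>0,\quad\Phi_{xx}=-2\frac{1+y}{1-x},\quad\Phi_{yy}=-2\frac{1-x}{1+y}.$$

So $\Phi$ solves the equation in (7) classically in $\Delta$. The linearization $\mathcal L$ of $L$ at $\Phi$ is locally uniformly elliptic with locally bounded coefficients. We apply Hopf's barrier argument [12, Lemma 3.4].

By the previous paragraph and continuity, $U\not\equiv\Phi$ in $\Delta$. Suppose equality holds somewhere in $\Delta$. Then there is a closed ball $B\subset\Delta$, with center $z_0$ and radius $R$, on which $U<\Phi$ except at one boundary point $z_1$. Put

$$\psi=e^{-\beta|z-z_0|^2}-e^{-\beta R^2}.$$

Fix a small closed ball $N\subset\Delta$ centered at $z_1$ and not containing $z_0$. For large $\beta$ we have $\mathcal L\psi>0$ on $N$.

For small $\gamma>0$, the function $U-(\Phi-\gamma\psi)$ is negative on $\partial N$ and zero at $z_1$. It therefore has an interior maximum in $N$. But the test function $\Phi-\gamma\psi$ gives $L+1=-\gamma\mathcal L\psi+O(\gamma^2)<0$ there, a contradiction. The triangle $x<y$ is symmetric.

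*The center.* By compactness, $U\le\Phi-2\gamma_0$ on the curve $\min(Z_1,Z_2)=1/2$, for some $\gamma_0>0$. Let $D$ be the set of sites whose rescaled positions satisfy $\min(Z_1,Z_2)>1/2$. Uniform convergence gives $V\le G-\gamma_0m^2$ on $\partial D$ for large $m$. Lemma 1(a) then yields $t_n^{PvP}\le(2-\gamma_0)m^2$. ∎

### C. Survival near the border

If A flips a fair coin one step from the wall, B can end the game in at most $2m-1$ turns on average. Optimal play by A gains a logarithmic factor, whose coefficient can be found exactly.

**Theorem 3.** If $m\to\infty$ and $y/m\to\xi\in(-1,1)$, then

$$V(m-1,y)=\big(2(1+\xi)+o(1)\big)\,m\log m.$$

*Proof.* At $p=1$, Eq. (8) gives $V\le G=2q\log m+O(m)$.

For the lower bound, use the coordinates $(p,q)$ on the whole rectangle $0\le p\le m$, $0\le q\le2m$. Let $m$ be large and put $a=\log m-2\log\log m$. Define a sequence by $f_0=0$, $f_1=a$, and

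$$d_p=f_p-f_{p-1},\qquad d_{p+1}=d_p\,\frac{2f_p-1}{2f_p+1}.$$

The differences $d_p$ are positive and decreasing, and

$$d_p-d_{p+1}=\frac{d_p+d_{p+1}}{2f_p}\ge\frac{d_{p+1}}{f_p}\ge\log\frac{f_{p+1}}{f_p}.$$

Summing gives $f_p\le ae^a\le m/\log m$ for all $p$.

Fix $\gamma\in(0,1)$. Choose a nonnegative $\chi\in C^2[0,2]$ such that $\chi(2)=0$, $\chi'\le2-\gamma$, and $\chi(s)=(2-\gamma)s$ for $s\le2-\gamma$. Put

$$W(p,q)=mf_p\,\chi(q/m).$$

Let A choose $+$ with probability $d_{p+1}/(d_p+d_{p+1})=\frac12-\frac1{4f_p}$. Against a horizontal move, the mean increment of $W$ is zero. Against a vertical move it is

$$-\tfrac12\chi'(q/m)+O(f_p/m)\ge-1$$

for large $m$. So $W$ is a lower barrier inside the rectangle.

The function $W$ vanishes on the three absorbing sides. On the side $p=m$, we use $\chi(s)\le Cs(2-s)$ and Eq. (2) to get

$$W\le\frac{C}{\log m}\,q(2m-q)\le V$$

for large $m$. Lemma 1(a) now gives $V(m-1,y)\ge(2-\gamma)aq$ whenever $q\le(2-\gamma)m$. Letting $m\to\infty$ and then $\gamma\to0$ completes the proof. ∎

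### D. Strategy analysis

**Theorem 4.** Let $a_\pm$ and $b_\pm$ be the increments of $V$.

(a) At each internal site with $x>y$, the matrix game $\mathcal TV$ has a unique solution, and both players use both actions:
$$\mathbb P(+)=\frac{a_++1}{a_++a_-},\qquad\mathbb P(\text{horizontal})=\frac{b_++b_-}{a_++a_-+b_++b_-}.$$
Moreover,
$$(a_--1)(b_--1)=(a_++1)(b_++1).\tag{12}$$

(b) On the side diagonal, away from the center, it is optimal for A to move toward the center with probability one.

(c) When $|x|\ne|y|$, player B moves the coordinate of smaller absolute value with probability at least $1/2$.

*Proof.* We first show that $V$ is nondecreasing in $p$ and $q$ on the half field. Both $V(p,q)$ and $V(p+1,q)$ solve (1) on $D=\{p,q\ge1,\ p+q\le2m-2\}$. On $\partial D$, either $V(p,q)=0$, or $(p+1,q)$ is an internal site of the side diagonal. In the second case (4) gives $V(p+1,q)\ge V(p,q)+1$. Lemma 1(a) and symmetry prove the claim.

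The matrix (3), with $f=V$ and $\theta=1$, thus has positive off-diagonal entries and value zero. If a diagonal entry were nonnegative, A could secure a positive value by playing that row with probability close to one. So both diagonal entries are negative and there is no saddle point. The formulas for a $2\times2$ game give (a).

Next we show that

$$V(x+1,y+1)\le V(x,y)\qquad\text{for }x+y\ge-1,\quad x,y\le m-1.\tag{13}$$

On $x+y=-1$ this is an equality, by the symmetry $(x,y)\mapsto(-y,-x)$. If $x=m-1$ or $y=m-1$, the left side is zero. At all remaining sites both sides solve (1), so Lemma 1(a) applies.

Inequality (13) gives $V(x+1,x)\le V(x,x-1)$ for $x\ge0$, which proves (b). For $x>|y|$, it gives

$$(a_++a_-)-(b_++b_-)=[V(x-1,y)-V(x,y+1)]+[V(x,y-1)-V(x+1,y)]\ge0.$$

Together with (a) and symmetry, this proves (c). ∎

Part (c) matches the four-triangle pattern observed for human B players in Ref. [1]. That pattern is therefore also a feature of optimal play.

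As an example, take $n=5$ and let $v=V(1,0)$ in the coordinates $(x,y)$. Then $V(0,0)=V(1,1)=v+1$ and $V(1,-1)=1+v/2$. Equation (12) becomes $(v-1)(v/2-2)=4$, so

$$t_5^{PvP}=\frac{7+\sqrt{41}}2.$$

Unlike the PvE values, the two-player value can be irrational.

## V. Conclusions

The optimal two-player survival time grows as $\kappa n^2$, with $7/16\le\kappa<1/2$. Against an arbitrary opponent, A can secure asymptotically at least $7/4$ times the duration that a coin flip secures. Player B can hold the mean duration to about half of what a coin flip concedes, using a rule that depends only on two distances to the walls.

The human mean reported in Ref. [1] lies inside the proved interval for $n=17$. This alone does not show that the participants played optimally, since errors of the two sides can cancel.

The constant $\kappa$ is characterized by problem (7), but we have not found it in closed form. The rate of convergence in Theorem 2 and the limiting distribution of $\tau/n^2$ under optimal play also remain open.

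## Data Availability

No new data were produced. The experimental values are quoted from Ref. [1].
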